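# Monte Carlo sampling of the two-dimensional random bond Ising model below the nested dissection exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Sampling frustrated spin systems is especially hard at criticality. Tensor network Monte Carlo works well at the Nishimori point of the two-dimensional random bond Ising model, but no bound on its acceptance ratio is known. The fastest published samplers with a guarantee use $N^{\omega/2+o(1)}$ arithmetic operations for $N$ spins, where $\omega$ is the matrix multiplication exponent. We construct an unbiased Monte Carlo update whose disorder-averaged rejection probability is below any prescribed power of $1/N$. It costs $N^{\tau+o(1)}$ bit operations, with
$$\tau=1+\frac{26(\omega-2)^2}{53\omega-104}<\frac{\omega}{2}.$$
The result holds along the whole Nishimori line, including the multicritical point, and uses no scaling hypothesis. The proof shows that strong fermion channels cannot cross and that the Nishimori condition limits resonances. Together these facts make the boundary matrix of a large cell compressible.

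## I. Introduction

The $\pm J$ random bond Ising model is a basic example of a phase transition with frustration. Its multicritical Nishimori point is also the optimal bit-flip threshold of the toric code. Local Monte Carlo updates equilibrate slowly there, and simulations based on them reached linear size $L=64$ [1].

Tensor network Monte Carlo (TNMC) proposes a whole configuration from an approximate contraction and removes the bias with a Metropolis test [2]. Chen, Guo, Zhang, Zhang and Deng used it to reach $L=1024$ [3]. At bond dimension 16 they report acceptance ratios of about 0.67 for $L=512$ and 0.21 for $L=1024$. Since $0.67^4\approx0.20$, these values are compatible with exponential decay in $N=L^2$.

Planarity offers a second route. Pfaffian methods with nested dissection sample the model in $N^{3/2}$ arithmetic operations, or $N^{\omega/2+o(1)}$ with fast matrix multiplication [4–7]. These counts leave out the cost of precision, which can be large in frustrated systems [7,8]. Curticapean and Wang showed that the exponent $\omega/2$ is optimal for exact algebraic evaluation of planar matching sums with arbitrary weights [9].

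In this paper we go below that exponent on the Nishimori line, with precision included in the cost. We retain the proposal and Metropolis structure of Refs. [2,3], but build the proposal by compressing the Majorana network of the model [10].

Several ingredients have predecessors. Gauge identities for disorder operators go back to Refs. [10,11], and related quantities control the worm decoder [12]. Read and Ludwig used disorder operators to argue against a metallic phase [13], and Lemma 5 is in the same spirit. Hierarchical low-rank approximation is standard for elliptic operators [14]. To our knowledge, the rank bound for a frustrated model (Lemma 6) and the resulting running time are new.

Section II sets up the method. Section III states and proves the main result, and Sec. IV discusses its limits. The Appendix treats finite precision.

## II. Network Monte Carlo

Let $\Gamma$ be a connected plane graph with $n_v$ vertices and edge weights $x_e\in[-1,1]$. Define
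$$P(s)=\frac{2^{-n_v}}{Z(x)}\prod_{e=uv}(1+x_es_us_v),\qquad Z(x)=2^{-n_v}\sum_s\prod_{e=uv}(1+x_es_us_v).\tag{1}$$
The choice $x_e=\tanh\beta J_e$ gives the Boltzmann distribution. Setting $x_e=0$ removes a bond, and setting $x_e=\pm1$ *pins* $s_us_v$ to that value.

We draw $s'$ from a distribution $Q$ that does not depend on the current state $s$, and accept it with probability
$$\min\left\{1,\frac{P(s')Q(s)}{P(s)Q(s')}\right\}.\tag{2}$$

### A. Network proposals

The network of $\Gamma$ has a *node* on each edge and a *link* at each corner $(v,f)$, where $v$ is a vertex and $f$ an incident face. Links run clockwise around vertices. Each node maps two incoming links to two outgoing links by an orthogonal matrix. Its entries are $\pm(1-x_e^2)/(1+x_e^2)$ for transitions that keep $v$, and $\pm2x_e/(1+x_e^2)$ for those that keep $f$.

We choose the signs so that, when all $x_e\in(0,1)$, the product of the entries around every vertex and every face is negative. We keep the same formulas for other real $x_e$. The nodes together form an orthogonal matrix $U$, and
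$$\det(1-U)=\frac{2^{n_v}Z(x)^2}{\prod_e(1+x_e^2)}.\tag{3}$$

This is a published identity. The matrix $1-U$ is a Kasteleyn matrix of the quadri-tiling graph of $\Gamma$, whose dimer partition function is the right-hand side [15]. Both sides are rational, so the identity holds for all real $x$. Because that graph is planar, two sign choices with orthogonal nodes and the same loop signs are conjugate by a diagonal sign matrix.

A proposal is generated by pinning the edges one at a time. Let $U'$ be the current matrix with $x_e$ replaced by 1. Equations (1) and (3) give
$$P(s_us_v=1\mid\text{earlier pins})^2=\frac{(1+x_e)^2}{2(1+x_e^2)}\,\frac{\det(1-U')}{\det(1-U)}.\tag{4}$$
The ratio is a $2\times2$ determinant involving only the entries of $(1-U)^{-1}$ at the node $e$.

When $Z>0$, define the antisymmetric matrix
$$H=(1+U)(1-U)^{-1}=2(1-U)^{-1}-1.$$
For a set $\Sigma$ of links with complement $\bar\Sigma$, the *return matrix* is
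$$V=U_{\Sigma\Sigma}+U_{\Sigma\bar\Sigma}(1-U_{\bar\Sigma\bar\Sigma})^{-1}U_{\bar\Sigma\Sigma}.$$
The inverse exists because a vector fixed by $U_{\bar\Sigma\bar\Sigma}$ would be fixed by $U$. The matrix $V$ is orthogonal, and
$$(1-V)^{-1}=\big((1-U)^{-1}\big)_{\Sigma\Sigma},\qquad H_{\Sigma\Sigma}=(1+V)(1-V)^{-1}.$$

### B. Computing the conditional probabilities

The network of the square lattice is a square array of nodes, rotated by $45^\circ$. Its plaquettes alternate between vertices and faces of the lattice.

A *cell* is a square subarray, and its *legs* are the links crossing its boundary. Going around the cell, legs alternate between incoming and outgoing, and the gaps between them alternate between vertices and faces. Eliminating the internal links gives an orthogonal scattering matrix $S$ from incoming to outgoing legs.

We *close* a cell $X$ by joining the two legs next to each boundary vertex through a trivial node with entry $\pm1$, chosen by the sign rule. The result is the network of the subgraph formed by the edges of $X$. Trivial nodes do not change Eq. (3). Let $W$ be the return matrix of the closed cell on its incoming legs, and put
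$$H^X=(1+W)(1-W)^{-1}.$$

We use the following finite-precision form of nested dissection [4–6]. Write a square matrix $\mathcal A$ as a sum of *elements*, each supported on a set of row and column indices. Place the elements at the leaves of a binary tree of depth $O(\log N)$. For a subtree $\Pi$, let $\partial\Pi$ be the set of indices it shares with the remaining elements. For a leaf, include all its indices.

**Lemma 1.** *Suppose that the number of elements, the dimension and the entries are polynomially bounded in $N$, and fix $c>0$. We can visit the leaves in order, read the block of the current $\mathcal A^{-1}$ on each leaf's indices, and then replace that element by another on the same indices. The total cost is $N^{o(1)}\sum_\Pi|\partial\Pi|^\omega$ bit operations. A reading has error at most $N^{-c}$ whenever the current matrix satisfies $\|\mathcal A^{-1}\|\le N^c$.*

The proof is in the Appendix. For a cell of side $r$, repeated bisection gives cost $r^\omega N^{o(1)}$. Adding a zero element on the legs lets us read $H^X$ at the same cost.

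We also use the standard recursive separator decomposition [4,16]. The edges of a planar graph of size $n$ can be arranged, in nearly linear time, in a tree of depth $O(\log n)$ with
$$\sum_\Pi|\partial\Pi|^\omega=O(n^{\omega/2}).\tag{5}$$
In Eq. (5), $\partial\Pi$ counts shared vertices.

## III. Results

### A. Random bond Ising model

Take the $L\times L$ square lattice with free boundaries. The couplings are independent, with $J_e=-1$ with probability $p$ and $J_e=1$ otherwise. On the Nishimori line, $\tanh\beta=1-2p$. We take $p\in(0,1/2]$ rational with $O(\log N)$ digits. All estimates are uniform in $p$.

Square brackets denote the disorder average. The algorithm adds $O(N)$ decoupled spins, which are discarded at the end, and $P_J$ includes these spins.

**Theorem.** *Fix $\alpha>0$. Let $\omega\in(2,3]$ be such that $n\times n$ integer matrices can be multiplied in $n^{\omega+o(1)}$ operations, and set*
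$$\tau=1+\frac{26(\omega-2)^2}{53\omega-104}.$$
*There is a randomized algorithm that, given $J$, constructs a strictly positive distribution $Q_J$, samples from it, and evaluates it at any given configuration, each in $N^{\tau+o(1)}$ bit operations. Averaged over the disorder and the construction,*
$$\big[\,\|Q_J-P_J\|_{\rm TV}\big]\le N^{-\alpha}.\tag{6}$$
*For every $J$, the update (2) has $P_J$ as its unique stationary distribution. Its average acceptance ratio is at least $1-2N^{-\alpha}$.*

The bound $\omega\le9/4$ [17] gives $\tau=135/122<1.107$. Ordinary matrix multiplication gives $\tau=81/55<1.473$. Table I compares the result with earlier work.

**Table I.** Cost of one sample, omitting factors $N^{o(1)}$. Here $D$ is the bond dimension and $p_a$ the acceptance ratio.

| Method | Cost | Status |
|---|---|---|
| Kac–Ward autoregression [8] | $N^{5/2}$ | Exact arithmetic |
| Pfaffian nested dissection [5,7] | $N^{3/2}$ | Exact arithmetic |
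| The same with fast multiplication [5,6,17] | $N^{9/8}$ | Exact arithmetic |
| TNMC [3] | $D^2N/p_a$ | No lower bound on $p_a$ |
| This work, ordinary multiplication | $N^{81/55}$ | Bit operations, $p_a\to1$ |
| This work, $\omega=9/4$ | $N^{135/122}$ | Bit operations, $p_a\to1$ |

Below, "with high probability" means that the failure probability can be made smaller than any prescribed power of $1/N$ by adjusting constants.

### B. Resonances on the Nishimori line

For a set $\gamma$ of edges, let $Z^\gamma$ be the partition function with $x_e$ replaced by $-x_e$ on $\gamma$. For a set $K$ of links of even size, fix $\gamma(K)$ so that it borders a face an odd number of times exactly when that face occurs an odd number of times in $K$. Such a set exists because the dual graph is connected.

**Lemma 2.** *If $Z>0$, then*
$$0\le\det H_{KK}\le\big(Z^{\gamma(K)}/Z\big)^2.$$
*The upper bound is an equality if every vertex occurs an even number of times in $K$.*

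*Proof.* Let $D_K$ reverse the signs of the links in $K$. The determinant lemma gives
$$\det(1-D_KU)=\det(1-U)\det H_{KK}.$$
The matrix $D_K$ reverses the loop signs at the vertices and faces that occur an odd number of times in $K$.

The substitution $x_e\to-x_e$ reverses the loop signs at the two faces of $e$. The substitution $x_e\to1/x_e$ reverses them at its two endpoints. Neither changes the moduli of the entries.

Choose an edge set $\gamma'$ whose vertices of odd degree are those occurring an odd number of times in $K$. Negate $x$ on $\gamma(K)$, obtaining $x^\gamma$, and then invert it on $\gamma'$. The resulting network is conjugate to $D_KU$. Using Eq. (3) and $x(1+s_us_v/x)=s_us_v(1+xs_us_v)$, we obtain
$$\det H_{KK}=Z^{-2}\Big(2^{-n_v}\sum_s\prod_{uv\in\gamma'}s_us_v\prod_{e=uv}(1+x^\gamma_es_us_v)\Big)^2.$$
The values $x_e=0,\pm1$ follow by continuity. Every factor $1+x_e^\gamma s_us_v$ is nonnegative, which proves the bound. In the equality case we can take $\gamma'=\emptyset$. ∎

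**Lemma 3.** *Suppose that each edge either has a Nishimori coupling or has $x_e=0$.*

*(a) For every fixed $\gamma$, $[Z^\gamma/Z]=1$.*

*(b) Fix $J$ and an edge set $\Phi$, and pin $\Phi$ according to a sample from $P_J$. The mean of $Z^\gamma/Z$ in the pinned model is at most its unpinned value.*

*Proof.* The ratio is gauge invariant. Averaging the probability of $J$ over gauge transformations gives $2^{-n_e}Z$, where $n_e$ is the number of random couplings [11]. Hence $[Z^\gamma/Z]=2^{-n_e}\sum_JZ^\gamma=1$.

For (b), let $x(y)$ be the weights with pins $y\in\{\pm1\}^\Phi$. The probability of $y$ is
$$\frac{Z(x(y))}{Z(x)}\prod_{e\in\Phi}\frac{1+x_ey_e}{2}.$$
The required mean is therefore at most
$$\frac1{Z(x)}\sum_yZ^\gamma(x(y))\prod_{e\in\Phi}\frac{1+x_ey_e}{2}.$$
This equals $Z^\gamma(x)/Z(x)$, because $Z^\gamma$ is affine in each weight. ∎

Taking $|K|=2$ in Lemma 2 bounds every entry of $H$ by a ratio $Z^\gamma/Z$. Lemma 3 and Markov's inequality then give
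$$\Pr\big(\|(1-U)^{-1}\|>\kappa\big)=O(N^2/\kappa).\tag{7}$$
This remains true after pinning, even if $\Phi$ depends on $J$.

**Lemma 4.** *In the setting of Lemma 3, let $V$ be the return matrix on a fixed set $\Sigma$ of $n$ links. For $0<\delta\le1$, let $\nu$ be the number of singular values of $1-V$ below $\delta$. Then*
$$\Pr(\nu\ge6n\sqrt\delta)\le e^{-n\sqrt\delta}.$$

*Proof.* An eigenvalue $e^{i\phi}$ of $V$ gives the eigenvalue $i\cot(\phi/2)$ of $H_{\Sigma\Sigma}$. If $|1-e^{i\phi}|<\delta$, then $\cot^2(\phi/2)\ge3/\delta^2$. Expanding in principal minors and applying Lemma 2,
$$2^\nu\le\det(1+\delta H_{\Sigma\Sigma})=\sum_K\delta^{|K|}\det H_{KK}\le\Big(\sum_K\delta^{|K|/2}\frac{Z^{\gamma(K)}}Z\Big)^2,$$
where $K$ runs over the even subsets of $\Sigma$. Lemma 3(a) gives $[2^{\nu/2}]\le(1+\sqrt\delta)^n$. Markov's inequality finishes the proof, since $3\ln2>2$. ∎

### C. Strong channels do not cross

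For two legs $i,j$ of a cell, let $w_{ij}$ be the square of the entry of $S$ connecting them. Set it to zero if both are incoming or both are outgoing. Two pairs *cross* if their four members are distinct and interleave around the boundary. Let $g_{ij}$ be the sum of $w_{i'j'}$ over the pairs that cross $\{i,j\}$.

**Lemma 5.** *For arbitrary weights $x_e\in(-1,1)$,*
$$w_{ij}\le e^{-g_{ij}/2}.$$

*Proof.* Glue the cell to its mirror image along the legs. This doubles the underlying graph along its boundary vertices and produces a graph on the sphere with $Z>0$.

Give the mirror nodes the transposed matrices, and insert a factor $-1$ on every link passing from the mirror into the cell. Interior loops retain their signs. A loop around a boundary gap consists of a path, its mirror image and one factor $-1$, so its sign is negative. The sign rule of Sec. II A therefore holds.

The return matrix on the legs is
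$$V=\begin{pmatrix}0&-S^T\\S&0\end{pmatrix}.$$
Since $V^2=-1$, we have $(1+V)(1-V)^{-1}=V$. Thus $H$ restricted to the legs equals $V$.

Let $f_i$ and $f_j$ be the faces of the legs $i$ and $j$. If they coincide, then $g_{ij}=0$ and the claim is trivial. Otherwise, let $K$ consist of the legs along one boundary arc from $f_i$ to $f_j$. Every vertex occurs in $K$ either twice or not at all, and only $f_i$ and $f_j$ occur an odd number of times among the faces.

We may therefore use the same $\gamma$ for $K$ and for $\{i,j\}$. Lemma 2 gives
$$w_{ij}\le(Z^\gamma/Z)^2=\det V_{KK}.$$
Let $\bar K$ denote the other legs. Orthogonality gives
$$(\det V_{KK})^2=\det(1-V_{K\bar K}V_{K\bar K}^T)\le\exp\big(-\|V_{K\bar K}\|_{\rm F}^2\big).$$
Every pair crossing $\{i,j\}$ has one member in $K$ and the other in $\bar K$. Hence $\|V_{K\bar K}\|_{\rm F}^2\ge g_{ij}$. ∎

### D. Compression of a cell

Lemma 5 controls strong channels, but an accurate sampler must also control weak ones. We do this by following them through many subcells. The *$\epsilon$-rank* of a matrix is the least rank of a matrix within operator norm $\epsilon$ of it.

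Let $t$ be a power of 4, bounded below by a fixed positive power of $N$. Consider a cell $X$ of side $r=t^{13}=O(L)$ with couplings as in Lemma 3. Let $\epsilon$ be any fixed negative power of $N$.

**Lemma 6.** *There is $k=O(t^{12}\log N)$ for which the following holds with high probability. For all disjoint boundary arcs $A,B,C,D$ in cyclic order, at least one of the blocks $H^X_{CA}$ and $H^X_{DB}$ has $\epsilon$-rank at most $k$.*

*Proof.* Divide the closed cell into $t^2$ subcells of side $t^{12}$. Let $V$ be the return matrix on all their legs, whose number is $n=\Theta(t^{14})$. It consists of the subcell scattering matrices and the closing entries. Off-diagonal blocks of $H^X$ are twice the corresponding blocks of $(1-V)^{-1}$.

Put $\delta=t^{-4}$. By Eq. (7) and Lemma 4, with high probability
$$\|(1-V)^{-1}\|\le\kappa=N^{O(1)},\qquad \nu=O(t^{12}).$$
The rest of the proof is deterministic.

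*Step 1: classify the channels.* Divide each side of a subcell into $t^2$ *groups* of $t^{10}$ links. Adjacent subcells use the same groups on their common side. Remove from the four arcs any group that meets more than one of them. This changes ranks by $O(t^{10})$.

Choose a small negative power $\epsilon_0$ of $N$ and set $m=4\ln(1/\epsilon_0)$. The weight of a pair of distinct groups in a subcell is the sum of the $w_{ij}$ between them. We call the pair

- *void* if each of these $w_{ij}$ is below $\epsilon_0^2$;
- *heavy* if its weight exceeds $m$;
- *light* otherwise.

Diagonal blocks and closing entries also count as heavy. A closing entry joins equal or consecutive boundary groups.

By Lemma 5, the pairs crossing a nonvoid pair have total weight at most $m$. In particular, a heavy pair is crossed only by void pairs.

Take a maximal noncrossing family of light pairs in a subcell. It has at most $8t^2$ members, and every other light pair crosses one of them. The light pairs therefore have total weight at most $16t^2m$. Consequently, the light part of the subcell matrix has $O(t^2m/\delta^2)$ singular values above $\delta/8$.

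Let $\tilde V$ be $V$ with the void blocks deleted. For sufficiently small $\epsilon_0$,
$$\|V-\tilde V\|\le\delta/8,\qquad\|(1-V)^{-1}-(1-\tilde V)^{-1}\|\le\epsilon/4.$$
Summing over the subcells gives
$$\tilde V=V_{\rm heavy}+E+R_0,\qquad\|E\|\le\delta/8,\qquad\operatorname{rank}R_0=O(t^{12}m).\tag{8}$$
The matrix $E$ connects only groups of a common subcell.

*Step 2: define a distance.* Put $\ell=t^2$. A step between groups has length 1 if they form a heavy pair. Any other step between groups of a common subcell has length $\ell$. Let $d$ be the distance from the groups of $A$. Choose $j_0=O(\log N)$ so that $4^{-j_0}/\delta\le\epsilon/4$.

*Step 3: suppose $d\ge(2j_0+2)\ell$ throughout $C$.* Some residue class of $d$ modulo $\ell$ contains at most $n/\ell=O(t^{12})$ links. Delete their rows and columns from $V_{\rm heavy}$, and call the result $V_0$. Equation (8) holds with $V_0$ in place of $V_{\rm heavy}$ and a new remainder of rank $\rho=O(t^{12}m)$.

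The matrix $V_0$ is block diagonal. On each connected block, $d$ varies by less than $\ell$.

The matrices $1-V_0$ and $1-V$ differ by a term of norm at most $\delta/4$ and a term of rank at most $\rho$. Thus $1-V_0$ has at most $\nu+\rho$ singular values below $\delta/2$. Raise these to $\delta/2$ separately in each block. We obtain a matrix $M$ with the same blocks such that
$$\|M^{-1}\|\le2/\delta,\qquad\operatorname{rank}\big((1-\tilde V)-(M-E)\big)\le\nu+2\rho.$$
It follows that $(1-\tilde V)^{-1}$ differs by a matrix of rank at most $\nu+2\rho$ from
$$(M-E)^{-1}=\sum_{j\ge0}(M^{-1}E)^jM^{-1}.$$

Each factor changes $d$ by at most $\ell$, so the terms with $j\le j_0$ have zero $CA$ block. Since $\|M^{-1}E\|\le1/4$, the remaining terms have total norm at most $\epsilon/4$. Hence $H^X_{CA}$ has $\epsilon$-rank $O(t^{12}\log N)$.

*Step 4: suppose instead that a path from $A$ to $C$ is shorter than $(2j_0+2)\ell$.* This path has $O(j_0\ell)$ heavy steps and $O(j_0)$ other steps. Let $R$ consist of the groups on the path, together with all groups of each subcell in which it takes a nonheavy step. The number of links in $R$ is
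$$|R|=O(j_0\ell t^{10}+j_0t^{12})=O(t^{12}\log N).$$

Draw groups as points, steps as chords in their subcells, and closing entries along the outer boundary. By planarity, any path of nonvoid pairs from $B$ to $D$ must meet the chosen path. It cannot cross a heavy chord. It also cannot use a subcell containing a nonheavy step without visiting $R$. Thus $R$ separates $B$ from $D$ in $\tilde V$.

Let $Y$ be the links in groups reachable from $B\setminus R$ while avoiding $R$. The block $(1-\tilde V)_{\bar YY}$ has rank at most $|R|$. For any invertible matrix, its $\bar YY$ block and that of its inverse have equal rank. Since $B\subset Y\cup R$ and $D\subset\bar Y$, the $DB$ block of $(1-\tilde V)^{-1}$ has rank at most $2|R|$. This gives the bound for $H^X_{DB}$. ∎

Now divide each side of $X$ into $\sqrt t$ equal *intervals*, and assign each boundary vertex to the interval containing its incoming leg.

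**Lemma 7.** *With high probability, $r^{\omega+o(1)}$ bit operations suffice to find*
$$H^X=H_0+FG^T+O(\epsilon\sqrt t).\tag{9}$$
*The matrix $H_0$ is supported on diagonal interval blocks and on a noncrossing family of interval pairs. The matrices $F$ and $G$ have $O(k\sqrt t)$ columns and polynomially bounded entries.*

*Proof.* Compute $H^X$ using Lemma 1 and Eq. (7). Start with the four sides as arcs and repeatedly halve the arcs.

At each level, compute the singular values of the current off-diagonal blocks to accuracy $\epsilon/2$. Truncate a block to rank $k$ if its computed $(k+1)$st singular value is at most $2\epsilon$. Subdivide all other blocks, including the diagonal ones. Stop on reaching the intervals.

An untruncated off-diagonal block has $\epsilon$-rank greater than $k$. Lemma 6 and antisymmetry show that two such pairs cannot cross. A level with $q$ arcs therefore has $O(q)$ blocks, and $O(\sqrt t)$ blocks are truncated in total. Their factors form $F$ and $G$, and the surviving blocks form $H_0$.

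An $n\times n$ Hermitian matrix can be diagonalized to inverse-polynomial backward error in $n^{\omega+o(1)}$ bit operations, with high probability [18]. Applying this to the Hermitian dilation of each block gives the required singular value decompositions. Their total cost is $r^{\omega+o(1)}$. ∎

### E. Computation time

Cover the lattice by a square array of nodes of side $O(L)$, adding decoupled spins and edges with $x_e=0$. Divide it into cells of side $r=t^{13}$, separated and surrounded by *corridors* one node wide. Close its outer boundary.

We first apply Lemma 7 to every cell. If a crossing pair survives at any level, we stop and take $Q_J$ to be uniform. Otherwise we sample in two stages.

*Stage 1: the corridors.* Let $V$ be the return matrix on the links that touch corridor nodes. For each cell, let $a$ and $b$ be the incoming and outgoing amplitudes, indexed by boundary vertices, with the closing signs absorbed into $b$. The cell's rows of $1-V$ are $b-Wa$. Multiplying them by $1+H^X$ gives
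$$a+b+H^X(b-a).$$
Introduce unknowns $y,z$ and replace these rows by
$$y-(b-a),\qquad z-G^Ty,\qquad a+b+H_0y+Fz.\tag{10}$$
Call the resulting matrix $\mathcal A$.

Eliminating $y$ and $z$ recovers the multiplied rows, up to the error in Eq. (9). We have $\|(1+H^X)^{-1}\|\le1$, and the corridor rows are unchanged. Suppose that $\|(1-U)^{-1}\|\le\kappa=N^{O(1)}$ and that $\epsilon$ is sufficiently small. Then $\mathcal A^{-1}$ is polynomially bounded and supplies the entries needed in Eq. (4), with error $\epsilon\kappa^2N^{O(1)}$. Pinning a corridor edge changes one element of constant size.

It remains to construct the tree for Lemma 1. Cut the corridors into segments facing the intervals, and form a graph $\mathcal P$ whose vertices are the segments and the corridor junctions. Join consecutive pieces of corridor. Inside each cell, join cyclically consecutive segments and also the pairs occurring in $H_0$.

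The graph $\mathcal P$ is planar by Lemma 7, and its size is
$$n_{\mathcal P}=O\big((L/r)^2\sqrt t\big).$$
Assign each index other than those of $z$ to its segment or junction. Each vertex receives $O(r/\sqrt t)$ indices. Apart from $z$, every element of $\mathcal A$ uses indices of at most two adjacent vertices, so we can attach it to an edge of $\mathcal P$.

The consecutive segments around a cell form a cycle. Split $F$ and $G$ by intervals, and attach each part to an edge of this cycle at the corresponding segment. Attach the identity block of $z$ to an edge of the same cycle.

If a subtree shares the variables $z$ of a cell with its complement, it contains some but not all edges of that cycle. Its boundary then contains a vertex of the cycle. Each vertex lies on at most two such cycles. Every boundary vertex therefore accounts for at most
$$h=O(r/\sqrt t+k\sqrt t)=O(t^{25/2}\log N)$$
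indices.

Use the tree of Eq. (5), and arrange the elements attached to each edge in a balanced subtree. Each added subtree contributes $h^\omega N^{o(1)}$ to the cost. By Lemma 1, the first stage costs
$$\big(\sqrt{n_{\mathcal P}}\,h\big)^\omega N^{o(1)}=\big(Lr^{-1/52}\big)^\omega N^{o(1)}.\tag{11}$$

*Stage 2: the cells.* A pinned node has only transitions that keep the face. No face touches two cells. Once all corridor edges are pinned, the links belonging to the faces that touch a given cell therefore form an invariant block of $U$.

We sample each block using Lemma 1, without compression. Together with the earlier compression step, this costs
$$(L/r)^2r^\omega N^{o(1)}.\tag{12}$$
A final fair coin fixes the global spin orientation.

Choose $r=\Theta(L^\xi)$, where
$$\xi=\frac{52(\omega-2)}{53\omega-104}<1.$$
Equations (11) and (12) then both equal $L^{2+\xi(\omega-2)+o(1)}=N^{\tau+o(1)}$. The inequality $\xi<1$ gives $\tau<\omega/2$.

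### F. Acceptance ratio

If earlier pins already determine an edge, we assign its forced value. Otherwise we evaluate Eq. (4), round the result to $O(\log N)$ bits, and restrict it to $[\zeta,1-\zeta]$, where $\zeta$ is a small negative power of $N$.

These rules define a strictly positive distribution $Q_J$. To evaluate $Q_J(s)$ exactly, we repeat the computation with the decisions prescribed by $s$ and multiply their probabilities. A product tree performs this multiplication, and the test (2), in nearly linear time. Positivity and detailed balance prove the assertion about the stationary distribution.

The order of the edges is fixed before any spin decision is made. Couple our sampler to the exact sequential sampler using that order. Their total variation distance is at most the sum of the mean errors of the $O(N)$ conditional probabilities, with the earlier pins drawn from $P_J$.

By Eq. (7), the probability that $\|(1-U)^{-1}\|$ exceeds $\kappa$ at some step is $O(N^3/\kappa)$. Take $\kappa=N^{\alpha+4}$, and choose the constants so that all cells are compressed successfully except with probability $o(N^{-\alpha})$.

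Outside these events, choosing $\epsilon$, $\zeta$ and the reading error in Lemma 1 to be sufficiently small negative powers of $N$ makes every conditional error at most $N^{-\alpha-2}$. The square root in Eq. (4) only doubles the number of digits required. Summing the errors proves Eq. (6) for large $N$. Bounded sizes can be treated by enumeration.

Finally, the acceptance ratio in equilibrium is
$$p_a=\sum_{s,s'}\min\{P(s)Q(s'),P(s')Q(s)\}=1-\|P\otimes Q-Q\otimes P\|_{\rm TV}\ge1-2\|P-Q\|_{\rm TV}.$$
Averaging completes the proof of the Theorem. ∎

## IV. Discussion

We have proved that global updates on the Nishimori line can be unbiased, almost always accepted, and asymptotically cheaper than nested dissection. No thermalization is needed. If the chain starts from $Q_J$, its first $j$ states are, on average, within total variation distance $O(jN^{-\alpha})$ of independent Boltzmann samples.

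The same computation estimates the partition function. For $s$ drawn from $Q_J$, the unnormalized weight of $s$ divided by $Q_J(s)$ has mean absolute relative error $2\|P_J-Q_J\|_{\rm TV}$. This is consistent with the lower bound of Ref. [9], which concerns exact evaluation with arbitrary weights. Our argument uses the positivity of Boltzmann weights, the Nishimori distribution and a small approximation error.

The improvement is asymptotic. Its constants are large, and we do not expect this construction to outperform TNMC at currently simulated sizes. We have not reached linear time or treated couplings away from the Nishimori line. We also give no new numerical estimates. The most precise value of the multicritical point known to us remains $p_c=0.1092212(4)$ [19].

The exponent $12/13$ in Lemma 6 has not been shown to be optimal. A smaller rank bound would immediately lower $\tau$. Whether the multicritical point can be sampled in $N^{1+o(1)}$ time remains open.

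## Appendix: Proof of Lemma 1

Treat row and column indices as distinct. For a small negative power $\eta$ of $N$, replace every element $\mathcal A_e$ by
$$\begin{pmatrix}\eta&\mathcal A_e\\-\mathcal A_e^T&\eta\end{pmatrix}$$
on its own indices.

Every partial sum of these matrices has symmetric part at least $\eta$ on its support. Its principal submatrices therefore have inverses of norm at most $1/\eta$. Its Schur complements are polynomially bounded and also have symmetric part at least $\eta$. These bounds hold whether or not $\mathcal A$ is well conditioned.

At $\eta=0$, the lower left block of the inverse of the full sum is $\mathcal A^{-1}$. If $\|\mathcal A^{-1}\|\le N^c$, the resolvent identity bounds the change caused by $\eta$ by $\eta N^{2c+O(1)}$. We choose $\eta$ to make this smaller than $N^{-c}/2$.

For each subtree $\Pi$, define its *inner message* as the Schur complement onto $\partial\Pi$ of the sum of its elements. Define its *outer message* in the same way using all other elements. An inner message is obtained from those of the two children. An outer message is obtained from the outer message of the parent and the inner message of the sibling. Each calculation takes one addition and one Schur complement on the boundaries involved.

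First compute all inner messages. Then traverse the tree, computing the outer message on entering a subtree and recomputing its inner message on leaving. At a leaf, add the element to its outer message and invert. This gives the required block for the current matrix. Each subtree is processed a bounded number of times.

Every inverse has polynomial condition number, so Newton iteration computes it with a polylogarithmic number of matrix products. Each calculation amplifies errors by at most $N^{O(1)}$. Given the current elements, every message is obtained through a chain of only $O(\log N)$ calculations. Thus $O(\log^2N)$ bits of precision suffice, and the total cost is $N^{o(1)}\sum_\Pi|\partial\Pi|^\omega$. ∎
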